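# Sharp rates of sine and Bessel universality under purely local hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuijlaars and Vanlessen proved sine and Bessel universality, with error $O(1/n)$, for Jacobi weights multiplied by a function analytic on $[-1,1]$. The limits are now known under purely local hypotheses, but without a rate. We prove rates for measures that are arbitrary away from one point. For a compactly supported measure, slightly more than differentiability of the weight at that point gives $O(n^{-1})$ in the bulk and $O(n^{-2})$ at a hard edge, on the scale set by the Christoffel function. We also find the optimal rates under Hölder conditions, and obtain rates for measures with no density. Finally, on $[-1,1]$ and at a point of sufficient smoothness, the Kuijlaars–Vanlessen formulas hold in their original normalization if and only if Szegő's condition holds.

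## 1. Introduction

All measures $\mu$ are positive measures on $\mathbb R$ with finite moments and infinite support. Let $p_k=\gamma_kx^k+\cdots$ be the orthonormal polynomials, let $\mathcal P_n$ be the polynomials of degree less than $n$, and put
$$K_n(z,w)=\sum_{k<n}p_k(z)p_k(w),\qquad \widetilde K_n(x,y)=\sqrt{\mu'(x)\mu'(y)}\,K_n(x,y).$$

### 1.1 Known results

Let $d\mu=(1-x)^\alpha(1+x)^\beta h(x)\,dx$ with $h$ analytic and positive on $[-1,1]$. Kuijlaars and Vanlessen [KV] proved that, for $\xi\in(-1,1)$ and $\rho=1/(\pi\sqrt{1-\xi^2})$,
$$\frac1{n\rho}\widetilde K_n\Big(\xi+\frac u{n\rho},\xi+\frac v{n\rho}\Big)=\frac{\sin\pi(u-v)}{\pi(u-v)}+O\Big(\frac1n\Big),\tag{1.1}$$
$$\frac1{2n^2}\widetilde K_n\Big(1-\frac u{2n^2},1-\frac v{2n^2}\Big)=\mathbb J_\alpha(u,v)+O\Big(\frac{(uv)^{\alpha/2}}n\Big).\tag{1.2}$$
These hold uniformly for bounded real, respectively positive, $u,v$. Here
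$$\mathbb J_\alpha(u,v)=\frac{J_\alpha(\sqrt u)\sqrt vJ_\alpha'(\sqrt v)-J_\alpha(\sqrt v)\sqrt uJ_\alpha'(\sqrt u)}{2(u-v)}.$$
Their density estimate is the case $u=v=0$ of (1.1). Later work went in two directions.

*Weaker hypotheses, without rates.* Lubinsky [L1], and then Findley, Simon and Totik, treated Stahl–Totik regular measures; see the survey [L2]. Eichinger, Lukić and Simanek [ELS] removed regularity in the bulk. Eichinger, Lukić and Woracek [ELW] found necessary and sufficient local conditions, also at hard edges. The last two papers use compactness and give no rate.

*Rates, under global hypotheses.* For Szegő measures on the circle, Bessonov [B] bounded the error by the square root of an entropy. At a point of Hölder order $s$, his bound is $n^{-s}$ for $s<1/2$ and $n^{-1/2}$ for $s>1/2$. He left sharpness for $s<1/2$ open. Asymptotics with error terms are also known for weights that are smooth on the whole support [Tr], and under assumptions on the recurrence coefficients [ST]. At the hard edge, a modified scaling gives $O(n^{-2})$ for the Laguerre ensemble [Bo] and for one-cut Laguerre-type ensembles with polynomial potential [LMZ].

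Bessonov and Nicolau [BN, §1.3] note in 2026 that no rate is available in the general non-Szegő case.

### 1.2 New results

We move the point of interest to $0$ and treat two cases together.

- **Bulk:** $\kappa=1$, $\alpha=0$, $d\lambda=dx$, and $S(u,v)=\dfrac{\sin(u-v)}{\pi(u-v)}$.
- **Edge:** $\kappa=2$, $\alpha>-1$, $d\lambda=x^\alpha1_{x>0}\,dx$, and $S(u,v)=(uv)^{-\alpha/2}\mathbb J_\alpha(u,v)$.

In both cases $S$ is entire. For $h_0>0$ and $s>0$, consider two local conditions.

**(H$_s$)** Near $0$, $d\mu=w\,d\lambda$ with $w(x)=h_0+h_1x+O(|x|^s)$.

**(C$_s$)** As $x\downarrow0$, $\mu(I)=h_0\lambda(I)+O(x^{\alpha+1+s})$ for $I=[0,x)$ and $I=(-x,0)$. In the edge case, also $\mu((-r_0,0))=0$ for some $r_0>0$.

Condition (C$_s$) allows singular and pure point measures. Define the microscopic scale $\delta_n$ and the error $\mathcal E_n(R)$ by
$$h_0\delta_n^{\alpha+1}K_n(0,0)=S(0,0),\qquad 
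\mathcal E_n(R)=\sup_{u,v\in\mathbb C,\ |u|,|v|\le R}\big|h_0\delta_n^{\alpha+1}K_n(\delta_nu,\delta_nv)-S(u,v)\big|.$$
This is the scaling of [L2, ELS, ELW]. Under either condition, $\delta_n\to0$ if the moment problem is determinate.

**Theorem 1.** Fix $R$. The following bounds hold whenever $\delta_n$ is sufficiently small, with $C$ independent of $n$.

(a) Under (H$_s$), in the bulk and at the edge,
$$\mathcal E_n(R)\le C\begin{cases}\delta_n^s,&s<1,\\ \delta_n\log(1/\delta_n),&s=1,\\ \delta_n,&s>1.\end{cases}$$

(b) Under (C$_s$), in the bulk, $\mathcal E_n(R)\le C\delta_n^{s/(1+s)}$. At the edge,
$$\mathcal E_n(R)\le C\begin{cases}\delta_n^s,&s<1/2,\\ \delta_n^{1/2}\log(1/\delta_n),&s=1/2,\\ \delta_n^{2s/(1+2s)},&s>1/2.\end{cases}$$

If $\mu$ has compact support, then $\delta_n=O(n^{-\kappa})$ under either condition.

The constants in (a) and (b) depend on the rest of $\mu$ only through its total mass. The next theorem determines when the explicit scales in (1.1) and (1.2) can be used.

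**Theorem 2.** Let $\operatorname{supp}\mu\subset[-1,1]$, and assume one of the following.

- $\xi\in(-1,1)$, and the bulk condition (H$_s$) holds in the variable $x-\xi$ with $s>1$. Put $c_\xi=(1-\xi^2)^{-1/2}$.
- $\xi=1$, and the edge condition (H$_s$) holds in the variable $1-x$ with $s>1/2$. Put $c_\xi=\sqrt2$.

Let $\Lambda_n=\log^+(\gamma_{n-1}/2^{n-1})$. Then, for large $n$,
$$C^{-1}\Lambda_n-C\le\delta_n^{-1/\kappa}-c_\xi n\le C\Lambda_n+C.\tag{1.3}$$
Consequently (1.1), respectively (1.2), holds if and only if
$$\int_{-1}^1\frac{\log\mu'(x)}{\sqrt{1-x^2}}\,dx>-\infty.\tag{1.4}$$

The estimates are uniform on compact sets of interior points where (H$_s$) holds uniformly. Theorem 2 therefore contains the main theorem of [KV].

**Theorem 3 (sharpness).**

(a) For the Chebyshev weight, $\mathcal E_n(1)\asymp\delta_n$ both at $0$ and at $1$.

(b) For $0<s<1$, in the bulk and at the edge, some compactly supported measure satisfies (H$_s$) and $\limsup\delta_n^{-s}\mathcal E_n(1)>0$.

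(c) For each $s>0$, some compactly supported measure satisfies the bulk condition (C$_s$) and $\limsup\delta_n^{-s/(1+s)}\mathcal E_n(1)>0$.

We do not claim sharpness of the logarithms, or of the edge bounds in Theorem 1(b) for $s\ge1/2$.

The upper bounds come from one non-asymptotic inequality. Put $d=\kappa(\alpha+1)-1$, and write $x=t^\kappa$, with $t\ge0$ at the edge. Define the shells
$$X_0=\{x:|t|<1\},\qquad X_j=\{x:2^{j-1}\le|t|<2^j\}\quad(j\ge1).$$
Call an interval *short* if its length in the variable $t$ is at most $1$. An interval of $t$-length $1$ in $X_j$ has $\lambda$-measure comparable to $2^{jd}$.

**Theorem 4.** For $A,R\ge1$ there are $\varepsilon_*,L_0,C>0$, depending only on $\alpha,A,R$, with the following property. Let $L\ge L_0$ be a power of $2$. Suppose that $K_n(0,0)=S(0,0)$ and that:

1. $\mu([-r,r])\le Ar^{\alpha+1}$ for $r\ge1$, and in the edge case $\mu((-L^2,0))=0$.
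2. The function $h$ is holomorphic in $|z|<L^\kappa$ and real on the real axis, with $h(0)=1$ and $1/A\le|h|\le A$.
3. The numbers
$$\varepsilon_j=2^{-jd}\sup\Big\{\Big|\mu(I)-\int_Ih\,d\lambda\Big|:\ I\subset X_j\text{ a short interval}\Big\}$$
satisfy $\sum_{2^j\le L}\varepsilon_j\le\varepsilon_*$.

Then
$$\sup_{|u|,|v|\le R}|K_n(u,v)-S(u,v)|\le C\Big(L^{-\kappa}+\sum_{2^j\le L}2^{-\kappa j}\varepsilon_j\Big).$$

**Method.** We use the Fokas–Its–Kitaev matrix [FIK] and a form of the Bessel parametrix of [KMVV]. For a general measure, no equilibrium problem supplies a phase function, and there is no global parametrix. Instead we build the phase from the size of the polynomials themselves on a circle. An a priori inequality and the maximum principle then replace the matching condition. (Piorkowski [P] used a priori bounds for the opposite purpose, to avoid local parametrices.) Comparison with a locally nicer measure goes back to Lubinsky [L1]. Absorbing the first hard-edge correction into the scale follows [Bo].

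## 2. Preliminaries

Fix an integer $N>\alpha+1$. Put $\vartheta=(\kappa-1)/2$ and $\langle t\rangle=1+|t|$. In both cases $\kappa\alpha=2\alpha$ and $d=2\alpha+2\vartheta$. In Sections 2–5, implied constants depend only on $\alpha,A,R$ unless stated otherwise.

Write $K=K_n$ and
$$K^*(z)=K(z,\bar z)=\max_{0\ne p\in\mathcal P_n}|p(z)|^2/\|p\|_\mu^2 .$$
The function $\log K^*$ is subharmonic. Since the $p_k$ have real zeros, $K^*(x+iy)$ is nondecreasing in $|y|$.

### 2.1 The models

We define column vectors $\mathbf p,\mathbf q$. In the bulk,
$$\mathbf p(u)=\pi^{-1/2}(\sin u,\cos u)^T,\qquad \mathbf q(u)=-\pi^{1/2}e^{\pm iu}(1,\pm i)^T\quad(\pm\operatorname{Im}u>0).$$
At the edge, with $u=t^2$ and $\operatorname{Im}t>0$,
$$\mathbf p(u)=\frac{t^{-\alpha}}{\sqrt2}\big(tJ_{\alpha+1}(t),J_\alpha(t)\big)^T,\qquad 
\mathbf q(u)=-\frac{\pi i\,t^\alpha}{\sqrt2}\big(tH^{(1)}_{\alpha+1}(t),H^{(1)}_\alpha(t)\big)^T.$$
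Standard identities [DLMF, Ch. 10] show that $\mathbf p$ is entire, $\mathbf p_1(0)=0$, $\mathbf q(u)=o(1/|u|)$ at $0$, and
$$S(u,v)=\frac{\det[\mathbf p(u),\mathbf p(v)]}{u-v},\qquad \det[\mathbf p,\mathbf q]=1,\qquad \mathbf q_+-\mathbf q_-=-2\pi i\,\lambda'\,\mathbf p .$$
With the upper sign for the first component,
$$|\mathbf p_{1,2}(t^\kappa)|\lesssim\langle t\rangle^{\pm\vartheta-\alpha}e^{|\operatorname{Im}t|},\qquad 
|\mathbf q_{1,2}(t^\kappa)|\lesssim|t|^{\pm\vartheta+\alpha}e^{-|\operatorname{Im}t|}.\tag{2.1}$$
The first bound holds for all $t$, and the second for $|t|\ge1/2$.

Put $S_a(u,v)=a^{\alpha+1}S(au,av)$. In the bulk, $\partial_aS_a=\pi^{-1}\cos a(u-v)$. At the edge, the formula $\mathbb J_\alpha(u,v)=\frac14\int_0^1J_\alpha(\sqrt{\tau u})J_\alpha(\sqrt{\tau v})\,d\tau$ of [TW] gives
$$\partial_aS_a(u,v)=\tfrac12a^\alpha\,\mathbf p_2(au)\,\mathbf p_2(av).\tag{2.2}$$

### 2.2 A priori bounds

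**Lemma 5.** There is a vector $P=(P_1,P_2)^T$ of real polynomials such that $K(z,w)=\det[P(z),P(w)]/(z-w)$ and the following hold, where
$$Q(z)=\int\frac{P(x)}{z-x}\,d\mu(x).$$

(a) The function $(P_1+iP_2)/(z+i)$ belongs to $\mathcal P_n$ and has norm $1$ in $L^2(\mu)$.

(b) We have $\det[P,Q]=1$. For $y=|\operatorname{Im}z|>0$,
$$1\le|P||Q|\le\frac{\langle z\rangle^2}y,\qquad 2yK^*(z)\le|P(z)|^2\le\langle z\rangle^2K^*(z).$$

(c) If $K(0,0)\gtrsim1$ and $\mu([-r,r])\lesssim r^{\alpha+1}$ for $r\ge1$, then
$$|Q(z)|\lesssim\langle z\rangle^{N+1}\big(1+\operatorname{dist}(z,\operatorname{supp}\mu)^{-1}\big).$$

*Proof.* The Christoffel–Darboux formula provides a vector $P$ of degree at most $n$, and we may multiply it by any matrix in $SL_2(\mathbb R)$. By symmetry, take $\operatorname{Im}z=y>0$. Since $\operatorname{Im}(P_1\overline{P_2})=yK^*>0$, we can arrange that $P_1(i)=iP_2(i)$.

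Put $E=P_1+iP_2$ and $E^\sharp=P_1-iP_2$. Then $K(z,-i)=P_2(-i)E(z)/(z+i)$ and $K^*(i)=|P_2(i)|^2$. This proves (a).

We have $|E|^2-|E^\sharp|^2=4yK^*$ and $|E|^2+|E^\sharp|^2=2|P|^2$. Thus $\Theta=E^\sharp/E$ maps the upper half-plane into the unit disc and vanishes at $i$. Schwarz's lemma gives
$$1-|\Theta(z)|^2\ge4y/|z+i|^2.$$
The bounds on $|P|^2$ follow.

Next, $\det[P(z),Q(z)]=\int K(z,x)\,d\mu(x)=1$, so $|P||Q|\ge1$. Let $r_z(x)=1/(z-x)$, and let $\pi_n$ be the orthogonal projection onto $\mathcal P_n$. Writing $x-x'=(\bar z-x')-(z-x)+2iy$, we obtain
$$\det[Q(z),Q(\bar z)]=\iint\frac{(x-x')K(x,x')}{(z-x)(\bar z-x')}\,d\mu(x)\,d\mu(x')=-2iy\big(\|r_z\|_\mu^2-\|\pi_nr_z\|_\mu^2\big).$$
Hence $\operatorname{Im}(Q_1\overline{Q_2})\le0$. So $F=Q_1+iQ_2$ and $F^\sharp=Q_1-iQ_2$ satisfy $|F|\le|F^\sharp|$. Since $EF^\sharp-E^\sharp F=-2i$,
$$|P||Q|\le|E||F^\sharp|\le\frac2{1-|\Theta|}\le\frac{|z+i|^2}y .$$
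This proves (b).

For (c), part (b) and $K^*(ik)\ge K(0,0)$ give $|Q(ik)|\lesssim1$ for $1\le k\le N$. Let $l_k$ be the Lagrange polynomials for these nodes, and put $\omega(z)=\prod_k(z-ik)$. Then
$$Q(z)=\sum_kl_k(z)Q(ik)+\omega(z)\int\frac{P(x)\,d\mu(x)}{\omega(x)(z-x)}.$$
Apply Cauchy–Schwarz, using $\int|P|^2(1+x^2)^{-1}d\mu=1$, $\int|\omega|^{-2}d\mu\lesssim1$, and $|x+i|/|z-x|\le1+\langle z\rangle/|z-x|$. ∎

## 3. Locally analytic weights

For $c\neq0$ put $\Delta(c)=\operatorname{diag}(c^\vartheta,c^{-\vartheta})$.

**Proposition 6.** Assume the hypotheses of Lemma 5(c). Suppose $\mu=h\lambda$ on $(-1,1)$, where $h$ is holomorphic in $|z|<2$ and real on the real axis, with $h(0)=1$ and $|h|\asymp1$. Then, for $|z|\le3/4$,
$$UP(z)=b^\alpha\mathcal M(z)\Delta(b)^{-1}\mathbf p(f(z)),$$
where:

- $b\ge1$, and $U\in SL_2(\mathbb C)$ satisfies $\|U\|\lesssim1$.
- $\mathcal M$ is holomorphic, $\mathcal M(0)=I$, and $\|\mathcal M\|\lesssim1$.
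- $f$ is holomorphic and $f(\zeta^\kappa)=\varphi(\zeta)^\kappa$. The function $\varphi$ is holomorphic in the unit disc and real on $(-1,1)$, with $\varphi'(0)=b$. For $|\zeta|\le0.9$ it satisfies $|\varphi(\zeta)|\asymp b|\zeta|$ and $|\varphi'(\zeta)|\lesssim b$.

Moreover,
$$b=\frac2\pi\int_0^\pi\ell(\theta)\sin\theta\,d\theta,\qquad \ell(\theta)=\log\big(e+|P(e^{i\kappa\theta})|\big).\tag{3.1}$$

*Proof.* **The phase.** Define
$$\varphi(\zeta)=\sum_{k\ge1}b_k\zeta^k,\qquad b_k=\frac2\pi\int_0^\pi\ell(\theta)\sin k\theta\,d\theta .$$
Then $\operatorname{Im}\varphi$ is the Poisson integral of the odd extension of $\ell$. It is bounded, positive in the upper half-disc, and has boundary values $\ell$ on the upper semicircle. Summing the series gives
$$(1-\zeta^2)\frac{\varphi(\zeta)}\zeta=\frac1{2\pi}\int_{-\pi}^\pi\frac{e^{i\theta}+\zeta}{e^{i\theta}-\zeta}\,|1-e^{2i\theta}|\,\ell(|\theta|)\,d\theta .$$
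Since $\ell\ge1$ and $|1-\zeta^2|$ is subharmonic, the real part of this function is at least $|1-\zeta^2|$. Its value at $0$ is $b$. Hence $|\varphi(\zeta)/\zeta|\ge1$ in the disc, and $\varphi(\zeta)/\zeta>0$ on $(-1,1)$. The stated bounds on $\varphi$ and $\varphi'$ follow from the usual bounds for functions of positive real part.

At the edge, $\ell(\pi-\theta)=\ell(\theta)$, so $\varphi$ is odd. In both cases, therefore,
$$B(\zeta^\kappa)=\varphi(\zeta)/\zeta,\qquad f(z)=zB(z)^\kappa$$
define holomorphic functions in the unit disc, with $|B|\ge1$ and $B(0)=b$.

**The parametrix.** With powers chosen positive on $(-1,1)$, put
$$\Psi=\Delta(B)^{-1}\big[\,h^{-1/2}B^\alpha\,\mathbf p(f),\ \ h^{1/2}B^{-\alpha}\,\mathbf q(f)\,\big].$$
Because $\varphi$ maps the upper half-disc into the upper half-plane, $\Psi$ is holomorphic in the disc off $\operatorname{supp}\lambda$. Its determinant is $1$.

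Across $\operatorname{supp}\lambda$, the second column of $\Psi$ jumps by $-2\pi i\,h\lambda'$ times the first. The matrix $[P,Q]$ has the same jump. Thus
$$M=[P,Q]\,\Psi^{-1}$$
has no jump. It is $o(1/|z|)$ at $0$, since both $Q$ and $\mathbf q(f)$ are. So $M$ is holomorphic in the disc, with $\det M=1$.

**The bound on $M$.** For $1/2\le|z|<1$ and $z=\zeta^\kappa$, we have $|\varphi(\zeta)|\asymp|B(z)|$ and $|\varphi(\zeta)|\ge1/2$. By (2.1), the two columns of $\Psi$ are
$$O(e^{|\operatorname{Im}\varphi|})\quad\text{and}\quad O(e^{-|\operatorname{Im}\varphi|}).$$
On the unit circle, $|P|\le e^\ell$. Lemma 5(b) and (c) give $|Q|(e+|P|)\lesssim1/|\operatorname{Im}z|$, that is, $|Q|\lesssim e^{-\ell}/|\operatorname{Im}z|$. The exponentials cancel in $M$. Hence $\limsup\|(1-z^2)M(z)\|\lesssim1$ at every boundary point other than $\pm1$.

With constants that may depend on $n$ and $\mu$, the matrix $\Psi$ is bounded and $Q=O(|1-z^2|^{-1})$ in $1/2\le|z|<1$. So $(1-z^2)M$ is bounded in the disc. The maximum principle for bounded functions allows finitely many exceptional boundary points, and gives $\|(1-z^2)M\|\lesssim1$.

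Now take $U=M(0)^{-1}$ and $\mathcal M=h^{-1/2}(B/b)^\alpha\,UM\Delta(B/b)^{-1}$. ∎

## 4. Growth and sampling

In Sections 4 and 5 we assume the hypotheses of Theorem 4, with $\varepsilon_*$ small and $L_0$ large. Put $T=L/64=2^J$.

**Lemma 7.** We have $K^*(z)\le e^{CL}$ for $|z|\le(L/8)^\kappa$.

*Proof.* **Step 1: a bound at one point.** Let $x_0$ be real with $p_{n-1}(x_0)\ne0$. Gauss quadrature through $x_0$ gives a positive measure $\sigma$ that has the same moments as $\mu$ up to order $2n-2$ and satisfies $\sigma(\{x_0\})=1/K(x_0,x_0)$; see [F, §§I.3–I.4].

For nonreal $z$, put $p=K(\cdot,\bar z)/K^*(z)$. Then $(1-p(x)^2)/(x-z)$ is a polynomial of degree less than $2n-2$. Also $|p|^2$ has integral $1/K^*(z)$ against both measures. Hence
$$\Big|\int\frac{d(\sigma-\mu)(x)}{x-z}\Big|\le\frac2{|\operatorname{Im}z|\,K^*(z)}.$$
For $0<y<1/4$, apply this to the partial fractions of $r_y(x)=\prod_{k=1}^N(1+x^2/(ky)^2)^{-1}$, whose residues are $O(y)$. Letting $x_0\to0$ gives
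$$\frac1{K(0,0)}\le\int r_y\,d\mu+\frac C{K^*(iy)}.$$
Splitting the integral at $|x|=\sqrt y$ shows that $\int r_y\,d\mu\lesssim y^{(\alpha+1)/2}+\varepsilon_*+y^N$. Fix $y$ and $\varepsilon_*$ so that this integral is at most $1/(2S(0,0))$. Then $K^*(iy)\lesssim1$, and Lemma 5(b) gives $|Q(iy)|\gtrsim1$.

**Step 2: propagation.** Put $\zeta_0=(iy)^{1/\kappa}$ and $\eta=\frac12\operatorname{Im}\zeta_0$. For $4\le\rho\le L/2$, consider the half-disc
$$\Omega_\rho=\{|\zeta-i\eta|<\rho,\ \operatorname{Im}\zeta>\eta\}.$$
On its closure, $z=\zeta^\kappa$ has distance $\gtrsim1$ from $\operatorname{supp}\mu$. Put $W(z)=1_{\operatorname{Im}z\ge1}\log^+K^*(z)$. Lemma 5(b) and (c) give
$$\log|Q(\zeta^\kappa)|\le C\log(2+|\zeta|)-\tfrac12W(\zeta^\kappa).$$
The left side is subharmonic, and is at least $-C$ at $\zeta_0$.

Harmonic measure of $\Omega_\rho$ at $\zeta_0$ is comparable to $\rho^{-1}\sin\theta\,d\theta$ on the arc. On the diameter it is dominated by the Poisson kernel of the half-plane. So the logarithmic term has bounded integral, and
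$$\int_0^\pi W\big((i\eta+\rho e^{i\theta})^\kappa\big)\sin\theta\,d\theta\lesssim\rho.\tag{4.1}$$

Let $s=(L/8)^\kappa$ and $-s\le x\le s$, and let $D$ be the disc with centre $x+2is$ and radius $s$. Its preimage in the upper $\zeta$-half-plane has area $\asymp L^2$. It is covered by the above arcs, with $\sin\theta\gtrsim1$, and on it $|dz/d\zeta|\asymp L^{\kappa-1}$. Integrating (4.1) against $\rho\,d\rho$ shows that the mean of $\log^+K^*$ over $D$ is $O(L)$. By subharmonicity, $\log K^*(x+2is)\lesssim L$. Monotonicity in $|\operatorname{Im}z|$ completes the proof. ∎

For a function $g$, put $\hat g(t)=g(t^\kappa)$ and
$$\|g\|_j^2=2^{jd}\int\big(|\hat g|^2+|\hat g'|^2\big)\,dt,$$
where the integral is over the $t$-range of $X_j$.

**Lemma 8.** For $p\in\mathcal P_n$ we have $\sum_{j\le J}\|p\|_j^2\lesssim\|p\|_\mu^2$.

*Proof.* Let $\|p\|_\mu=1$. Fix an integer $k>|d|+1$, and put
$$\omega(t)=\int_{\mathbb R}\langle\tau\rangle^{d/2}\Big(\frac{\sin(t-\tau)}{t-\tau}\Big)^{2k}d\tau .$$
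This function is entire and of exponential type. On $\mathbb R$ it satisfies $\omega\asymp\langle t\rangle^{d/2}$ and $|\omega'|\lesssim\omega$. So it suffices to show that $G=\omega\hat p$ satisfies $\int_{-T}^T(|G|^2+|G'|^2)\,dt\lesssim1$.

Transport $\mu$ to the interval $-3T\le t\le3T$, symmetrically in the edge case, and divide by $\omega^2$. The resulting measure $\sigma$ has mass $O(T)$, and $\int|G|^2d\sigma\le1$. Given $\eta\in(0,1)$, if $\varepsilon_*$ is small enough in terms of $\eta$, then hypothesis 3 gives
$$\sigma(I)\ge c(\eta)>0\quad\text{for every interval }I\subset[-3T,3T]\text{ of length }\eta.\tag{4.2}$$

By Lemma 7, $|G|\le e^{CT}$ for complex $|t|\le8T$. Hence, for some $m\asymp T$, the Taylor polynomial $G_0$ of degree $m-1$ satisfies
$$|G-G_0|+|G'-G_0'|\le e^{-T}\quad\text{on }[-3T,3T].$$
The constants here do not depend on $\eta$.

Let $\beta=8m/T^2$ and $-2T\le c\le2T$, and put $g(t)=G_0(t)e^{-\beta(t-c)^2/2}$. This is a combination of the first $m$ eigenfunctions of $-\partial_t^2+\beta^2(t-c)^2$. Therefore, in $L^2(\mathbb R)$,
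$$\|g'\|^2+\beta^2\|(t-c)g\|^2\le2m\beta\|g\|^2,\qquad 2m\beta\asymp1.\tag{4.3}$$
In particular $\|(t-c)g\|^2\le\frac14T^2\|g\|^2$. So $[c-T,c+T]$ carries at least three quarters of $\|g\|^2$.

Partition this interval into intervals $I$ of length $\eta$, with $1/\eta$ an integer. On each of them,
$$\int_I|g|^2dt\le\frac{2\eta}{\sigma(I)}\int_I|g|^2d\sigma+2\eta^2\int_I|g'|^2dt .$$
Fix $\eta\asymp1$ with $4\eta^2m\beta\le1/4$. Summing, and using (4.2) and (4.3), gives $\|g\|^2\lesssim\int|g|^2d\sigma$. Using (4.3) again,
$$\int_{\mathbb R}\big(|G_0|^2+|G_0'|^2\big)e^{-\beta(t-c)^2}dt\lesssim\int|G_0|^2e^{-\beta(t-c)^2}d\sigma .$$
Integrate over $|c|\le2T$. The integral of the Gaussian is $\lesssim\beta^{-1/2}$ for all $t$, and $\gtrsim\beta^{-1/2}$ for $|t|\le T$. Hence
$$\int_{-T}^T\big(|G_0|^2+|G_0'|^2\big)\,dt\lesssim\int|G_0|^2d\sigma\lesssim1 .$$
The same bound follows for $G$. ∎

## 5. Proof of Theorem 4

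All sums over shells run from $0$ to $J$.

**Step 1: a reference measure.** Let $\nu_j$ be the restriction of $\mu-h\lambda$ to $X_j$. Put $\nu=\sum\nu_j$ and $\mu_0=\mu-\nu$. Thus $\mu_0$ equals $h\lambda$ on $(-T^\kappa,T^\kappa)$ and equals $\mu$ elsewhere. Let $K_0$ be its kernel for the same $n$.

Integration by parts on each interval of unit $t$-length, followed by Cauchy–Schwarz, gives
$$\Big|\int g_1g_2\,d\nu_j\Big|\lesssim\varepsilon_j\|g_1\|_j\|g_2\|_j.\tag{5.1}$$
By Lemma 8, $|\int|p|^2d\nu|\lesssim\varepsilon_*\|p\|_\mu^2$ for $p\in\mathcal P_n$. So, for small $\varepsilon_*$,
$$\|p\|_{\mu_0}\asymp\|p\|_\mu,\qquad \|p\|_j\lesssim\|p\|_{\mu_0},\qquad K_0^*\asymp K^*.\tag{5.2}$$

**Step 2: the reference kernel.** Apply Proposition 6 to the measure $\mu^T(I)=T^{-\kappa(\alpha+1)}\mu_0(T^\kappa I)$. From now on $P$ denotes the vector of Lemma 5 for $\mu^T$. Put $a=(b/T)^\kappa$ and
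$$\Pi(u)=T^{-\alpha}\Delta(b)UP(u/T^\kappa)=a^{\alpha/2}\Delta(b)\mathcal M(u/T^\kappa)\Delta(b)^{-1}\mathbf p\big(f(u/T^\kappa)\big).\tag{5.3}$$
Then
$$K_0(u,v)=\frac{\det[\Pi(u),\Pi(v)]}{u-v}.\tag{5.4}$$
Since $\mathbf p_1(0)=0$ and $f'(0)=b^\kappa$, differentiation gives
$$K_0(0,0)=a^{\alpha+1}\big(S(0,0)+O(1/b)\big).$$
We know that $K_0(0,0)\asymp1$ and $b\ge1$. This first gives $b\gtrsim T$. Since $T$ is large, it then gives $b\asymp T$ and $a\asymp1$.

For $|u|\le R+2$ we have $f(u/T^\kappa)=au+O(T^{-\kappa})$. At the edge, conjugation by $\Delta(b)$ multiplies the upper right entry by $b$ and the lower left entry by $1/b$. Hence
$$\Pi(u)=a^{\alpha/2}\begin{pmatrix}1&cu/T\\0&1\end{pmatrix}\mathbf p(au)+O(T^{-\kappa}),\tag{5.5}$$
with $c=O(1)$ at the edge and $c=0$ in the bulk. Insert this in (5.4). The error in the numerator is holomorphic and vanishes on the diagonal. So Cauchy's estimate gives, for $|u|,|v|\le R$,
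$$K_0(u,v)=S_a(u,v)+\frac{ca^\alpha}T\,\mathbf p_2(au)\mathbf p_2(av)+O(T^{-\kappa}).\tag{5.6}$$

**Step 3: bounds on shells.** We claim that
$$\|\Pi_1\|_j\lesssim2^{(\kappa-1/2)j},\qquad\|\Pi_2\|_j\lesssim2^{j/2}\qquad(j\le J).\tag{5.7}$$
Let $t$ lie within distance $1$ of $[-T/2,T/2]$. Then $|\varphi(t/T)|\asymp|t|$ and $|\operatorname{Im}\varphi(t/T)|\lesssim1$. At the edge, the upper right and lower left entries of the conjugated matrix in (5.3), at $u=t^2$, are $O(|t|)$ and $O(1/\langle t\rangle)$. So (2.1) gives, in both cases,
$$|\Pi_{1,2}(t^\kappa)|\lesssim\langle t\rangle^{\pm\vartheta-\alpha}.$$
Cauchy's estimate gives the same bounds for the $t$-derivatives at real points. This proves (5.7) for $j<J$.

For $j=J$, use Lemma 5(a). The polynomial there, evaluated at $x/T^\kappa$, has norm $T^{\kappa(\alpha+1)/2}$ in $L^2(\mu_0)$. Apply (5.2), multiply by $x/T^\kappa+i$, and take real and imaginary parts. This gives
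$$\|P_{1,2}(\cdot/T^\kappa)\|_J\lesssim T^{\kappa(\alpha+1)/2}.$$
The first expression in (5.3) now gives (5.7).

By (5.4) and (5.7), for $|v|\le R$,
$$\|K_0(\cdot,v)\|_j\lesssim2^{-j/2}.\tag{5.8}$$
For the boundedly many shells meeting $|x|\le2R$, we use instead that $K_0$ is bounded on bounded sets, by (5.3).

At the edge, put $\chi(v)=\Pi_2(v)/\Pi_2(0)$. Since $\Pi_1(0)=0$,
$$K_0(x,v)-\chi(v)K_0(x,0)=\frac{v\,\Pi_1(x)\Pi_2(v)}{x(x-v)}-\frac{\Pi_2(x)\Pi_1(v)}{x-v}.$$
This gives the stronger bound
$$\|K_0(\cdot,v)-\chi(v)K_0(\cdot,0)\|_j\lesssim2^{-3j/2}.\tag{5.9}$$

**Step 4: decay of the true kernel.** Define $V_ig(x)=\int K_0(x,y)g(y)\,d\nu_i(y)$. We claim that
$$\|V_ig\|_j\lesssim\varepsilon_i2^{-|i-j|/2}\|g\|_i.\tag{5.10}$$
For $p\in\mathcal P_n$, $\int pV_ig\,d\mu_0=\int pg\,d\nu_i$. By duality, (5.1) and (5.2),
$$\|V_ig\|_j\lesssim\|V_ig\|_{\mu_0}\lesssim\varepsilon_i\|g\|_i .$$
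This settles $|i-j|\le1$.

For $j\ge i+2$, expand $1/(x-y)=\sum_ky^k/x^{k+1}$. The series has ratio at most $1/2$, and a $t$-derivative of the $k$th term costs only a factor $O(k+1)$. So (5.1), (5.4) and (5.7) give
$$\|V_ig\|_j\lesssim\varepsilon_i2^{-\kappa j}\big(\|\Pi_1\|_j\|\Pi_2\|_i+\|\Pi_2\|_j\|\Pi_1\|_i\big)\|g\|_i\lesssim\varepsilon_i2^{(i-j)/2}\|g\|_i .$$
For $i\ge j+2$, expand in powers of $x/y$ instead. This proves (5.10).

The two reproducing properties give
$$K(u,v)=K_0(u,v)-\int K_0(u,y)K(y,v)\,d\nu(y).\tag{5.11}$$
For $|v|\le R$, put $Z=\max_j2^{j/2}\|K(\cdot,v)\|_j$, which is finite. By (5.8), (5.10) and (5.11), $Z\le C+CZ\sum_i\varepsilon_i$. For small $\varepsilon_*$ we conclude that
$$\|K(\cdot,v)\|_j\lesssim2^{-j/2}.\tag{5.12}$$

**Step 5: conclusion.** Put $D=K-K_0$ and
$$e_k=T^{-k}+\sum_j2^{-kj}\varepsilon_j\qquad(k=1,2).$$
By (5.1), (5.8), (5.11) and (5.12), $D(u,v)=O(e_1)$ for $|u|,|v|\le R$. With (5.6), this gives $K=S_a+O(e_1)$. Evaluating at $(0,0)$ yields
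$$(b/T)^\kappa=a=1+O(e_1).\tag{5.13}$$
So $K=S+O(e_1)$, which proves the bulk case.

At the edge, use (5.9) in (5.11) to get $D(u,v)=\chi(u)D(0,v)+O(e_2)$. Since $D$ is symmetric,
$$D(u,v)=\chi(u)\chi(v)D(0,0)+O(e_2).$$
By (5.5), $\chi(u)=\mathbf p_2(au)/\mathbf p_2(0)+O(T^{-2})$. Together with (5.6) and (2.2), this gives
$$K=S_a+\tau\,\partial_aS_a+O(e_2),\qquad \tau=O(e_1).$$
Evaluation at $(0,0)$ shows that $\operatorname{Im}\tau=O(e_2)$, so we may take $\tau$ real. Cauchy–Schwarz gives $e_1^2\lesssim e_2$. Therefore $K=S_{a+\tau}+O(e_2)$. The normalization $K(0,0)=S(0,0)$ forces $a+\tau=1+O(e_2)$. Hence $K=S+O(e_2)$. ∎

## 6. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Put $\delta=\delta_n$. The rescaled measure $I\mapsto\mu(\delta I)/(h_0\delta^{\alpha+1})$ has kernel $h_0\delta^{\alpha+1}K_n(\delta u,\delta v)$, which equals $S(0,0)$ at the origin. Either local condition, together with finiteness of $\mu$, gives $\mu([-r,r])\lesssim r^{\alpha+1}$ for all $r>0$. So hypothesis 1 of Theorem 4 holds uniformly in $n$, provided $\delta L^\kappa$ is small.

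(a) Take $h(z)=1+h_1\delta z/h_0$. Let $L$ be the largest power of $2$ with $\delta L^\kappa\le r_1$, where $r_1$ is a small constant. Then $\varepsilon_j\lesssim(\delta2^{\kappa j})^s$, so $\sum\varepsilon_j\lesssim r_1^s$. Theorem 4 gives
$$\mathcal E_n(R)\lesssim\delta+\delta^s\sum_{2^j\le L}2^{\kappa j(s-1)},$$
which is (a).

(b) Take $h=1$. Then $\varepsilon_j\lesssim2^j(\delta2^{\kappa j})^s$. Let $L$ be the largest power of $2$ with $\delta^sL^{1+\kappa s}\le c$, where $c$ is a small constant. Then $\sum\varepsilon_j\lesssim c$, and $\delta L^\kappa\to0$ as $\delta\to0$. Theorem 4 gives
$$\mathcal E_n(R)\lesssim\delta^{\kappa s/(1+\kappa s)}+\delta^s\sum_{2^j\le L}2^{j(1+\kappa s-\kappa)},$$
which is (b).

Finally, suppose that $\mu$ has compact support. Let $\mathsf T_m$ be the Chebyshev polynomial. For odd $m$, the even polynomial $s_m(x)=\mathsf T_m(x)/(mx)$ satisfies $|s_m(0)|=1$ and $|s_m(x)|\le\min(1,1/(m|x|))$ on $[-1,1]$. For a large constant $D$, put
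$$p(x)=s_m(x/D)^N\ \text{ in the bulk},\qquad p(x)=s_m\big(\sqrt{x(x+r_0/2)}/D\big)^N\ \text{ at the edge}.$$
Choose $m\asymp n$ so that $p\in\mathcal P_n$. On $\operatorname{supp}\mu$ we have $|p(x)|\lesssim(1+m|x|^{1/\kappa})^{-N}$. Thus
$$1/K_n(0,0)\le\|p\|_\mu^2\lesssim n^{-\kappa(\alpha+1)},$$
and $\delta_n\lesssim n^{-\kappa}$. ∎

*Remark.* Suppose the error in (C$_s$) is only $o(x^{\alpha+1})$. Then each $\varepsilon_j$ tends to $0$ as $\delta_n\to0$. Taking $L$ fixed and arbitrarily large gives $\mathcal E_n(R)\to0$. So Theorem 4 also recovers the convergence statement of [ELS] for polynomials, in the form given in [ELW, Theorem 1.1].

### Proof of Theorem 2

Use the choices made in the proof of Theorem 1(a), and put $r=\delta_nT^\kappa$. This number is small and bounded away from $0$. Since $\kappa s>1$, we have $e_1\lesssim1/T$. So (5.13) gives $b=T+O(1)$.

Let $z(\zeta)=\xi+r\zeta$ in the bulk and $z(\zeta)=1-r\zeta^2$ at the edge, and put $z_\theta=z(e^{i\theta})$. Now let $K_n^*$ refer to the original measure. By Lemma 5(b), (5.2), and $K_n^*\ge1/\mu(\mathbb R)$, the function in (3.1) satisfies
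$$\ell(\theta)=\tfrac12\log K_n^*(z_\theta)+O\big(1+\big|\log|\sin\kappa\theta|\big|\big).$$
Therefore
$$(r/\delta_n)^{1/\kappa}=\frac1\pi\int_0^\pi\log K_n^*(z_\theta)\sin\theta\,d\theta+O(1).\tag{6.1}$$

Let $\mathcal G(z)=\log|z+\sqrt{z^2-1}|$ be the Green function of $\mathbb C\setminus[-1,1]$. The function $\mathcal G(z(\zeta))$ is positive and harmonic in the upper half of $|\zeta|<2$, and vanishes on the diameter. There it equals $c_\xi r^{1/\kappa}\operatorname{Im}\zeta+O(|\zeta|^2)$. Hence
$$\frac2\pi\int_0^\pi\mathcal G(z_\theta)\sin\theta\,d\theta=c_\xi r^{1/\kappa},\qquad\mathcal G(z_\theta)\asymp\sin\theta.\tag{6.2}$$

Let $\mathsf J$ be the truncated Jacobi matrix of size $n-1$; its spectrum lies in $[-1,1]$. By the three-term recurrence, $(z-\mathsf J)(p_0,\dots,p_{n-2})^T$ has norm at most $|p_{n-1}(z)|$. So
$$|p_{n-1}(z)|^2\le K_n^*(z)\le\big(1+\operatorname{dist}(z,[-1,1])^{-2}\big)|p_{n-1}(z)|^2.\tag{6.3}$$
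Also $\operatorname{dist}(z,[-1,1])\ge\cosh\mathcal G(z)-1$.

The function $H=\log|p_{n-1}|-(n-1)\mathcal G$ is harmonic off $[-1,1]$, including at infinity, and $H(\infty)=\log(\gamma_{n-1}/2^{n-1})$. By (6.1)–(6.3),
$$r^{1/\kappa}\big(\delta_n^{-1/\kappa}-c_\xi n\big)=\frac2\pi\int_0^\pi H(z_\theta)\sin\theta\,d\theta+O(1).\tag{6.4}$$

Testing with $\mathsf T_{n-1}$ gives $K_n^*\ge\sinh^2((n-1)\mathcal G)/\mu(\mathbb R)$. With (6.3), this yields $H\ge-C(1+\log^+(1/\mathcal G))$. So $H+m_\theta$ is positive in $\{\mathcal G>\mathcal G(z_\theta)/2\}\cup\{\infty\}$, where $m_\theta=C(1+\log(1/\sin\theta))$. This domain is conformally a disc centred at infinity, and Harnack's inequality gives
$$\sin\theta\,\big(H(\infty)+m_\theta\big)\lesssim H(z_\theta)+m_\theta\lesssim\frac{H(\infty)+m_\theta}{\sin\theta}.$$
Insert this in (6.4). Since $H(\infty)=\Lambda_n+O(1)$, we obtain (1.3).

By Szegő's theorem for measures on $[-1,1]$, the sequence $\gamma_n/2^n$ is bounded if and only if (1.4) holds; see [Si]. So (1.4) is equivalent to
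$$\delta_n^{-1/\kappa}=c_\xi n+O(1).\tag{6.5}$$

Assume (6.5). Theorem 1(a) gives $\mathcal E_n(R)=O(1/n)$, and (H$_s$) gives $w(\delta_nu)=h_0+O(1/n)$ for bounded $u$. Replacing $\delta_n$ by $(c_\xi n)^{-\kappa}$ costs another $O(1/n)$. This proves (1.1), respectively (1.2).

Conversely, (1.1) at $u=v=0$ gives (6.5). So does (1.2), after dividing by $(uv)^{\alpha/2}$ and letting $u,v\to0$. ∎

## 7. Proof of Theorem 3

**(a)** For the weight $(1-x^2)^{-1/2}$ and $m=2n-1$,
$$K_n(\cos\theta,\cos\theta)=\frac1{2\pi}\Big(m+\frac{\sin m\theta}{\sin\theta}\Big).$$
At $0$ we have $\delta_n\sim1/n$ and
$$\frac{K_n(\delta_nu,\delta_nu)}{K_n(0,0)}=1+(-1)^{n-1}\frac{\cos2u-1}m+O(m^{-2}).$$
At $1$ we have $\delta_n=2/m^2$. Taking $\theta=2\arcsin(t/m)$ gives
$$\frac{K_n(1-\delta_nt^2,1-\delta_nt^2)}{K_n(1,1)}=\frac12+\frac{\sin2t}{4t}+\frac1{m^2}\Big(\frac{t^2\cos2t}{12}+\frac{t\sin2t}8\Big)+O(m^{-4}).$$
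In both cases the correction has exact order $\delta_n$.

**The construction for (b) and (c).** Start with $\lambda$ restricted to $[-1,1]$, and modify it in stages. At each stage the current measure equals $\lambda$ near $0$. Choose a large $n$ and rescale by $\delta=\delta_n$. By Theorem 1(a), the rescaled kernel $K_0$ is $S+O(\delta)$ on bounded sets.

We add a perturbation $\nu$, described below in the rescaled variable, and call the new kernel $K$. It changes $\delta_n$ by a factor $1+o(1)$ and produces the required lower bound on $\mathcal E_n(1)$, with a constant independent of the stage. Here $o(\cdot)$ refers to $n\to\infty$ at a fixed stage.

In the original variable, $\nu$ is supported in an interval $[x_n,2x_n]$ with $x_n\to0$, and its total variation tends to $0$. Each kernel depends continuously on finitely many moments. So, if the degrees grow fast enough, these intervals are disjoint, they shrink geometrically, and later stages preserve all earlier lower bounds up to a factor $2$.

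**(b)** Take $\nu=\delta^s1_{[1,2]}\lambda$. The limiting measure then satisfies (H$_s$). By (5.11) and $K^*\le K_0^*$,
$$K=S-\delta^s\mathcal F+o(\delta^s),\qquad \mathcal F(u,v)=\int_1^2S(u,y)S(y,v)\,d\lambda(y).$$
To leading order, the change of $\delta_n$ adds to $\mathcal F$ a fixed multiple of $\partial_aS_a|_{a=1}$, which has rank at most $2$. But $\mathcal F$ has infinite rank: it is the Gram kernel of the entire functions $S(u,\cdot)$, and these span an infinite-dimensional space. So the term of order $\delta^s$ is a nonzero entire function, and $\mathcal E_n(1)\gtrsim\delta^s$.

**(c)** Put $Y=\delta^{-s/(1+s)}$. Formula (5.3) applies to $K_0$ with $T\asymp1/\delta$, so $Y=o(T)$. The function $\Phi(y)=\varphi(y/T)$ satisfies $\Phi'=1+o(1)$ and $\Phi''=O(1/T)$ on $|y|\le2Y$. For real $|u|\le1$ and $Y\le y\le2Y$,
$$k_u(y):=K_0(u,y)=\frac{\sin(\Phi(y)-u)}{\pi y}+o(1/Y).$$
For a small absolute constant $\epsilon$, take
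$$d\nu=\epsilon\cos(2\Phi(y))\,1_{[Y,2Y]}(y)\,dy .$$
Integration by parts shows that, for large $n$, the distribution function of $\nu$ is bounded by an absolute constant. In the original variable it is $O(\delta)=O((\delta Y)^{1+s})$. So the limiting measure satisfies (C$_s$).

Let $V$ be the operator that represents $\nu$ on $\mathcal P_n$, with the unperturbed inner product. Then $\|V\|\le\epsilon$ and
$$\|Vk_u\|^2\le\epsilon^2\int_Y^{2Y}k_u^2\,dy\lesssim\epsilon^2/Y .$$
Hence
$$K(u,u)=\langle(1+V)^{-1}k_u,k_u\rangle=K_0(u,u)-\int k_u^2\,d\nu+O(\epsilon^2/Y).$$
The mean of $\sin^2(\Phi-u)\cos2\Phi$ over a period is $-\frac14\cos2u$. The oscillating terms contribute $o(1/Y)$, by integration by parts. Therefore
$$K(u,u)=\frac1\pi+\frac{\epsilon\cos2u}{8\pi^2Y}+O(\epsilon^2/Y)+o(1/Y).$$
For small $\epsilon$ this gives $|K(\frac12,\frac12)-K(0,0)|\gtrsim1/Y$. The diagonal of $S_a$ is constant for every $a$, so no change of scale removes this difference. Thus $\mathcal E_n(1)\gtrsim1/Y=\delta^{s/(1+s)}$. ∎
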